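\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\gl}{\mathfrak{gl}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}

\title[Integrable difference equations]{An algebraic proof of the classification of Galois groups of integrable and projectively integrable difference equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

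\begin{abstract}
Arreche and Singer described the Galois groups of integrable and projectively integrable shift, $q$-difference, and Mahler systems with rational coefficients. Their proof depends on a reduction theorem that Sch\"afke and Singer obtained by analytic methods. We give a short algebraic proof of the classification, including the reduction. The reduction follows from a determinant computation in the first two cases and from a comparison of ranks in the third. We also close a gap in the projectively integrable $q$-difference case and recover the hypertranscendence criterion.
\end{abstract}

\maketitle

\section{Introduction}

The Galois theory of Hardouin and Singer \cite{HS08} attaches a linear differential algebraic group to a difference system
\begin{equation}\label{sys}
\sigma(Y)=AY.
\end{equation}
This group records the polynomial relations among the solutions and their derivatives. To prove that the solutions are hypertranscendental, one has to rule out small groups, and above all groups of matrices that are constant, or constant up to a scalar. Systems with such groups are called integrable and projectively integrable, respectively.

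Dreyfus, Hardouin, and Roques \cite{DHR15,DHR16} excluded certain of these groups for Mahler and $q$-difference systems, using rationality theorems of B\'ezivin \cite{Bez94} and Ramis \cite{Ram92}. Arreche and Singer \cite[Thms.~3.7 and 4.7]{AS} then described the groups in general, for $A$ rational and $\sigma$ a shift, $q$-dilation, or Mahler operator. Their main input is a theorem of Sch\"afke and Singer \cite[Thm.~1]{SS}, by which a difference system that is consistent with a differential system can be given constant coefficients. The proof in \cite{SS} shows that the singularities away from the fixed points of $\sigma$ are apparent, examines the formal solutions at the fixed points, and continues solutions analytically.

Here we prove the classification without any local or analytic theory of differential equations. A consistent pair of systems defines operators $\Phi$ and $D$ on a vector space over the field of rational functions in $x$. We regard this space as a module over the polynomials in $D$, and choose a spanning subspace of least rank $m$ that is stable under $x$ and $D$. The commutation rule between $\Phi$ and $x$ then gives, in the three cases,
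\[
f'=mf,\qquad f(D)=q^mf(D-1),\qquad m\geq qm,
\]
where $f$ is a nonzero rational function, namely the determinant of $\Phi$. Each of these forces $m=0$. So the generalized eigenvectors of $D$ span the space, and they provide a basis in which the system is constant.

Exchanging the roles of $x$ and $D$ is the algebraic Fourier or Mellin transform \cite{Mal91,LS91}, and the finiteness of the rank is a standard property of holonomic modules, which we reprove. Mukai \cite{Muk81} used a Fourier transform in a similar way to study translation-invariant bundles on abelian varieties. We have not seen the method applied to the present problem. The overall plan, from constant to integrable to projectively integrable systems, is that of \cite{AS}, and we indicate below the individual steps borrowed from there. No result of \cite{AS} or \cite{SS} is assumed.

Section~\ref{constant-sec} computes the group of a constant system by one construction for all three operators. Section~\ref{int-sec} contains the rank argument and the classification for integrable systems, Theorem~\ref{int-thm}. Section~\ref{proj-sec} treats projectively integrable systems, in Theorem~\ref{proj-thm}. There a Jordan decomposition replaces the analysis of scalar subgroups in \cite[4.3--4.5]{AS}, which fails for $q$-dilations (see \S\ref{example}). Section~\ref{hyper-sec} deduces the hypertranscendence criterion \cite[Thm.~5.2]{AS}.

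\section{Constant systems}\label{constant-sec}

Let $(C,\delta)$ be a differentially closed field of characteristic zero. Its field of constants $C_0$ is algebraically closed. We work with the following fields $k$, each with a $C$-automorphism $\sigma$ and an extension of $\delta$ that commutes with it.\footnote{These are the cases of \cite[\S3]{AS}. The commutation of $\sigma$ and $\delta$ requires $q\in C_0$ in case Q, and shows that the formula $\delta(x)=x$ given there for case S is a misprint.}

\smallskip
\begin{itemize}
\item[case S:] $k=C(x)$, with $\sigma(x)=x+1$ and $\delta(x)=1$.
\item[case Q:] $k=C(x)$, with $\sigma(x)=qx$ and $\delta(x)=x$, where $q\in C_0^\times$ is not a root of unity.
\item[case M:] $k=C(\log x,\{x^\alpha\}_{\alpha\in\Q})$, with $\sigma(x^\alpha)=x^{q\alpha}$, $\sigma(\log x)=q\log x$, $\delta(x^\alpha)=\alpha x^\alpha\log x$, and $\delta(\log x)=\log x$, where $q\geq2$ is an integer.
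\end{itemize}
\smallskip

Put $k_0=C_0(x)$ and $\mu=1$ in cases S and Q, and put $k_0=C_0(\{x^\alpha\}_{\alpha\in\Q})$ and $\mu=q$ in case M. Let $\partial=d/dx$ in case S and $\partial=x\,d/dx$ otherwise, so that $\partial\sigma=\mu\sigma\partial$. On $k_0$ we have $\delta=\partial$ in cases S and Q, and $\delta=(\log x)\partial$ in case M.

In case M, for each integer $\ell\geq1$, the substitution $x^\alpha\mapsto x^{\ell\alpha}$, $\log x\mapsto\ell\log x$ is a $C$-automorphism of $k$ commuting with $\sigma$ and $\delta$. We call it a \emph{rescaling}. It does not change Galois groups, and it allows us to remove the fractional exponents from finitely many given elements.

We use the following foundations from \cite[\S\S2 and 6]{HS08}. For $A\in\GL_n(k)$, the system \eqref{sys} has a \emph{Picard--Vessiot ring} $R$, unique up to isomorphism. It is generated over $k$ by $1/\det Z$ and the entries of a solution $Z\in\GL_n(R)$ with their derivatives, and it has no nontrivial ideal stable under $\sigma$ and $\delta$. The \emph{$\sigma\delta$-Galois group} $G$ consists of the $k$-automorphisms of $R$ commuting with $\sigma$ and $\delta$. They act by $Z\mapsto Zg$, which identifies $G$ with a subgroup of $\GL_n(C)$ that is \emph{Kolchin-closed}, that is, defined by differential polynomials. Changing $Z$ conjugates $G$. One has $R^\sigma=C$ and $R^G=k$. If $Z'\in\GL_m(R)$ solves a second system over $k$, and $g\in G$ sends $Z'$ to $Z'\rho(g)$, then the second system has group $\rho(G)$. In particular, the \emph{equivalent} systems given by $A$ and $\sigma(T)AT^{-1}$, for $T\in\GL_n(k)$, have the same group.

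Let $\Omega=\{1\}$ in case S and $\Omega=q^\Z$ otherwise. Let $z=x$ in case Q and $z=\log x$ in case M, so that $\sigma(z)=qz$ and $\delta(z)=z$.

\begin{lem}\label{first-order}
If $\sigma(f)=cf$ with $f\in k^\times$ and $c\in C$, then $c\in\Omega$. In cases Q and M, no $f\in k$ satisfies $\sigma(f)=f+1$.
\end{lem}

\begin{proof}
In case S, $\sigma(f)/f$ has the value $1$ at infinity. Otherwise expand $f$ as a Laurent series $\sum f_iz^i$, where $f_i$ lies in $C$ in case Q and is a Puiseux series in $x$ in case M. Applying $\sigma$ changes neither the first nonzero coefficient nor the constant term of $f_i$. So $q^i\sigma(f_i)=cf_i\neq0$ implies $c=q^i$, and $\sigma(f_0)=f_0+1$ is impossible.
\end{proof}

Every matrix in $\GL_n(C_0)$ is conjugate to one of the form
\begin{equation}\label{jordan}
A=\diag(\lambda_1,\dots,\lambda_n)\exp(N),
\end{equation}
where $N$ is nilpotent and commutes with the diagonal factor. Let $\Lambda\subset C_0^\times$ be the group generated by $\Omega$ and the $\lambda_i$. We solve the system by adjoining symbols, in the manner of \cite[Ch.~12]{PS97}.

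\begin{prop}\label{constant-prop}
For $A$ as in \eqref{jordan}, the $\sigma\delta$-Galois group consists of the matrices
\[
\diag\bigl(\chi(\lambda_1),\dots,\chi(\lambda_n)\bigr)\exp(cN),\qquad \chi\in\Hom(\Lambda/\Omega,C_0^\times),
\]
where $c=0$ in case S and $c$ ranges over $C_0$ in cases Q and M.
\end{prop}

\begin{proof}
Take the group algebra $\bigoplus_{\lambda\in\Lambda}ke_\lambda$ and set $\sigma(e_\lambda)=\lambda e_\lambda$. In case S, set $\delta(e_\lambda)=0$ and $u=x$. In the other cases, choose a homomorphism $\nu:\Lambda\to\Q$ with $\nu(q)=1$, set $\delta(e_\lambda)=\nu(\lambda)e_\lambda$, and divide by the $\sigma\delta$-stable ideal $(e_q-z)$. Then adjoin an indeterminate $u$ with $\sigma(u)=u+1$ and $\delta(u)=0$ if $N\neq0$, and put $u=0$ if $N=0$. In all cases the resulting ring $R$ equals $k[Z,1/\det Z]$ for the solution
\[
Z=\diag(e_{\lambda_1},\dots,e_{\lambda_n})\exp(uN).
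\]
It has the $k$-basis $e_\lambda u^j$, where $\lambda$ runs through representatives of $\Lambda/\Omega$ including $1$, and $j=0$ unless an indeterminate was adjoined.

In a nonzero $\sigma$-stable ideal, choose $f=\sum f_{\lambda,j}e_\lambda u^j\neq0$ of least degree $d$ in $u$, and with the fewest terms of degree $d$. After multiplying by a unit we have $f_{1,d}=1$, and then $\sigma(f)-f=0$ by minimality. Comparing coefficients gives $\lambda\sigma(f_{\lambda,d})=f_{\lambda,d}$, and also $\sigma(f_{1,d-1})+d=f_{1,d-1}$ if $d>0$. By Lemma~\ref{first-order}, $d=0$ and $f=1$. Thus $R$ is the Picard--Vessiot ring.

For $g\in G$, the elements $\chi(\lambda)=g(e_\lambda)/e_\lambda$ and $c=g(u)-u$ are fixed by $\sigma$ and killed by $\delta$, so they lie in $C_0$. Conversely, every character $\chi$ of $\Lambda/\Omega$ and every $c\in C_0$, with $c=0$ if $u\in k$, define an element of $G$.
\end{proof}

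\section{Integrable systems}\label{int-sec}

\begin{defn}
The system \eqref{sys} is \emph{integrable} if its $\sigma\delta$-Galois group is conjugate to a subgroup of $\GL_n(C_0)$.
\end{defn}

We first study matrices $A\in\GL_n(C_0(x))$ and $B\in\gl_n(C_0(x))$ that satisfy the consistency condition
\begin{equation}\label{consistent}
\mu\sigma(B)A=AB+\partial(A).
\end{equation}
On the space $M=C_0(x)^n$ of row vectors, define $C_0$-linear operators
\[
Dv=\partial(v)+vB,\qquad \Phi v=\sigma(v)A.
\]
Then $\Phi$ is injective, $\Phi x=\sigma(x)\Phi$, and \eqref{consistent} says that $D\Phi=\mu\Phi D$. We regard $M$ as a module over the polynomial ring $C_0[D]$. For $f\in C_0[D]$, the Leibniz rule gives
\begin{equation}\label{commute}
x\,f(D)=\begin{cases}f(D)\,x-f'(D)&\text{in case S,}\\ f(D-1)\,x&\text{in cases Q and M.}\end{cases}
\end{equation}
For a submodule $L$, put $\widehat L=C_0(D)\otimes_{C_0[D]}L\subset\widehat M$ and $\rk L=\dim_{C_0(D)}\widehat L$.

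\begin{prop}\label{torsion}
The generalized eigenvectors of $D$ span $M$ over $C_0(x)$.
\end{prop}

\begin{proof}
Call a $C_0[D]$-submodule $L\subset M$ \emph{full} if $xL\subset L$ and $L$ spans $M$ over $C_0(x)$. Since $C_0$ is algebraically closed, it is enough to find a full submodule of rank $0$.

There is a full submodule of finite rank. Indeed, for $v\in M$ the vectors $v,Dv,\dots,D^nv$ are dependent over $C_0[x]$. By \eqref{commute}, the relation can be rewritten as $\sum_{i=0}^df_i(D)x^iv=0$ with $f_d\neq0$. Multiplying repeatedly by $x$ shows that, in $\widehat M$, every $x^iv$ lies in the $C_0(D)$-span of $v,xv,\dots,x^{d-1}v$. So $\sum_{i\geq0}C_0[D]x^iv$ has finite rank, and we add up these modules as $v$ runs through a basis of $M$.

Choose a full $L$ of least rank $m$, and let $L'=\{v\in M\mid\Phi v\in L\}$. Then $L'$ is also full. It is stable under $x$ and $D$ by the commutation rules. Given $v\in M$, some nonzero $a\in C_0[x]$ has $a\Phi v\in L$. As $C_0[x]/(a)$ is finite-dimensional, $a$ divides $\sigma(b)$ for some nonzero $b\in C_0[x]$, and then $bv\in L'$.

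In case M, the elements $1,x,\dots,x^{q-1}$ are independent over $C_0(x^q)$, so $L$ contains the direct sum $\bigoplus_{i=0}^{q-1}x^i\Phi(L')$. Since $D\,x^i\Phi=x^i\Phi\,(qD+i)$, each summand is a submodule of the same rank as $L'$. Hence $m\geq q\rk L'\geq qm$, and $m=0$.

In cases S and Q, $\Phi$ extends to an injective $C_0(D)$-linear operator on $\widehat M$. The operator $x$ extends so that \eqref{commute} holds for all $f\in C_0(D)$, and we still have $\Phi x=\sigma(x)\Phi$. The submodule $L\cap L'$ is full, so it has rank $m$ and spans $\widehat L$. Thus $\widehat L$ is stable under $\Phi$ as well as $x$. Suppose $m>0$, and let $F$ and $X$ be the matrices of $\Phi$ and $x$ in a basis of $\widehat L$. Then $f=\det F$ is a nonzero element of $C_0(D)$.

In case S, $x$ acts on coordinate columns by $c\mapsto Xc-c'$, so $\Phi x=(x+1)\Phi$ reads
\[
F'=F+XF-FX.
\]
Multiplying by $F^{-1}$ and taking traces gives $f'/f=m$. This is impossible, because $f'/f$ vanishes at infinity.

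In case Q, $x$ acts by $c\mapsto Xc(D-1)$, so $\Phi x=qx\Phi$ reads
\[
F(D)\,X=q\,X\,F(D-1).
\]
Here $X$ is invertible, because $x$ is bijective on $M$ and hence on $\widehat M$. Taking determinants gives $f(D)/f(D-1)=q^m$. Evaluating at infinity gives $q^m=1$, which is again impossible.
\end{proof}

We can now prove the reduction to constant coefficients, due to Sch\"afke and Singer and stated in this form in \cite[Prop.~3.6]{AS}. The first paragraph of the proof is a shortened version of the descent used in \cite{AS}.

\begin{prop}\label{reduction}
An integrable system with $A\in\GL_n(k_0)$ is equivalent to a system with matrix in $\GL_n(C_0)$.
\end{prop}

\begin{proof}
Choose $Z$ so that $G\subset\GL_n(C_0)$. Then $B=\delta(Z)Z^{-1}$ is fixed by $G$, so its entries lie in $k$, and $\sigma\delta(Z)=\delta\sigma(Z)$ gives $\sigma(B)A=AB+\delta(A)$. In case M, rescale to remove fractional exponents, and replace $B$ by the coefficient of $\log x$ in its Laurent expansion in $\log x$. In every case \eqref{consistent} now holds with $B\in\gl_n(C(x))$. Write $B$ over a monic common denominator. The coefficients that occur generate a finitely generated $C_0$-algebra, which has a $C_0$-homomorphism to $C_0$ by the Nullstellensatz. Applying it, we may assume that $B\in\gl_n(C_0(x))$.

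Let $M_\lambda$ be the generalized eigenspace of $D$ for $\lambda\in C_0$. In cases Q and M we have $xM_\lambda=M_{\lambda+1}$, and we let $V$ be the sum of the $M_\lambda$ over a set of representatives of $C_0/\Z$ containing $0$. In case S we let $V=\bigoplus_\lambda\ker(D-\lambda)$. In that case $(D-\lambda)^jx^jv=j!\,v$ for $v\in\ker(D-\lambda)$, whence
\[
\ker(D-\lambda)^{j+1}=\ker(D-\lambda)^j\oplus x^j\ker(D-\lambda).
\]
So in all cases $\bigoplus_\lambda M_\lambda=\bigoplus_jx^jV$, where $j\geq0$ in case S and $j\in\Z$ otherwise. A $C_0$-basis of $V$ is therefore independent over $C_0(x)$, and by Proposition~\ref{torsion} it is a basis of $M$.

In cases S and Q, $\Phi$ commutes with $D$, so $\Phi V\subset V$. In case M, $\Phi$ embeds $M_\lambda$ in $M_{q\lambda}$. The eigenvalues of $D$ form at most $n$ classes modulo $\Z$, so each eigenvalue satisfies $q^i\lambda-q^j\lambda\in\Z$ for some $i\neq j$. Thus they are rational and have a common denominator $\ell$. Rescaling replaces $(A,B)$ by $(A(x^\ell),\ell B(x^\ell))$ and carries $M_\lambda$ into the new $M_{\ell\lambda}$. After this $M_0$ spans $M$, so $V=M_0$, and again $\Phi V\subset V$.

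If the rows of $T$ form a basis of $V$, it follows that $\sigma(T)A=\tilde AT$ with $\tilde A\in\GL_n(C_0)$.
\end{proof}

\begin{thm}[{\cite[Thm.~3.7]{AS}}]\label{int-thm}
An algebraic subgroup $G\subset\GL_n(C_0)$ is the $\sigma\delta$-Galois group over $k$ of a system \eqref{sys} with $A\in\GL_n(k_0)$ if and only if
\begin{equation}\label{list}
G\simeq\Gm(C_0)^r\times\Ga(C_0)^s\times\Z/t\Z\times\Z/p\Z
\end{equation}
for some $r\geq0$, $s\in\{0,1\}$, and $t,p\geq1$, with $s=0$ and $p=1$ in case S. Each such $G$ already arises from some $A\in\GL_n(C_0)$.
\end{thm}

\begin{proof}
The group $C_0^\times$ is divisible of infinite rank, with torsion $\Q/\Z$. In cases Q and M, a compatible system of roots of $q$ gives a direct summand $\Q$. So $C_0^\times/\Omega$ is the sum of an infinite-dimensional $\Q$-vector space and of $\Q/\Z$ in case S, or of $(\Q/\Z)^2$ in cases Q and M. Up to isomorphism, its finitely generated subgroups are exactly the groups $\Z^r\times\Z/t\Z\times\Z/p\Z$, with $p=1$ in case S. Propositions~\ref{reduction} and~\ref{constant-prop} now show that \eqref{list} is necessary.

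Conversely, a group \eqref{list} is conjugate to $\Delta\times\exp(C_0N)$, where $\Delta$ is diagonal and $N$ is a nilpotent matrix commuting with $\Delta$, zero if $s=0$. The diagonal entries $\xi_1,\dots,\xi_n$ generate the character group of $\Delta$. Embed this group in $C_0^\times/\Omega$, and lift each $\xi_i$ to $\lambda_i\in C_0^\times$, giving equal characters equal lifts. By Proposition~\ref{constant-prop}, the matrix \eqref{jordan} has the required group.
\end{proof}

\section{Projectively integrable systems}\label{proj-sec}

We identify $C^\times$ with the scalar matrices in $\GL_n(C)$.

\begin{defn}
The system \eqref{sys} is \emph{projectively integrable} if its $\sigma\delta$-Galois group $G$ is conjugate to a subgroup of $C^\times\GL_n(C_0)$.
\end{defn}

For such a system we choose $Z$ so that $G\subset C^\times\GL_n(C_0)$. On $C^\times\GL_n(C_0)$ we have
\begin{equation}\label{eta}
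\delta(g)=\eta(g)\,g,\qquad\text{where}\quad\eta(g)=\frac{\delta(\det g)}{n\det g}.
\end{equation}
The map $\eta$ is a homomorphism to $\Ga(C)$ with kernel $\GL_n(C_0)$. So the system is integrable exactly when $\eta(G)=0$.

We use three basic facts on Kolchin-closed groups from \cite{Ca72}. The image of a homomorphism is closed, a bijective homomorphism is an isomorphism, and a proper closed subgroup of $\Ga(C)$ is the kernel of a monic operator in $C[\delta]$. Note also that a closed subgroup of $\GL_n(C_0)$ is an algebraic group over $C_0$.

The first lemma concerns only $\det A$. It is known from \cite[Cor.~3.4]{HS08} and \cite[Prop.~3.1]{DHR15}. We give the usual comparison of poles, for the three cases at once.

\begin{lem}\label{rank-one}
For a projectively integrable system with $A\in\GL_n(k_0)$, the group $\eta(G)$ is $0$ or $C$, or, in case Q only, $C_0$.
\end{lem}

\begin{proof}
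Put $a=\det A$ and $w=\delta(\det Z)/\det Z$. Then $\sigma(w)-w=\delta(a)/a$, and $g(w)=w+n\eta(g)$ for $g\in G$. Suppose $\eta(G)\neq C$, so that it is the kernel of a monic $\mathcal L\in C[\delta]$, say of order $m-1\geq0$. Then $f=\mathcal L(w)$ lies in $R^G=k$, and $\mathcal L(\delta(a)/a)=\sigma(f)-f$. In case M, rescale and take the coefficient of $(\log x)^m$. In every case we get $a\in C_0(x)$ and
\begin{equation}\label{telescope}
\mathcal L_1(\partial(a)/a)=\mu^m\sigma(f_1)-f_1,
\end{equation}
with $f_1\in C(x)$ and $\mathcal L_1\in C[\partial]$ monic of order $m-1$.

Let $\alpha$ range over $C$ in case S and over $C^\times$ otherwise, and let $\phi(\alpha)$ be the value of $\sigma(x)$ at $\alpha$. At $\alpha$ we use the formal parameter $\tau_\alpha=x-\alpha$ in case S and $\tau_\alpha=\log(x/\alpha)\in C[[x-\alpha]]$ otherwise. Then $\partial=d/d\tau_\alpha$ and $\sigma(\tau_{\phi(\alpha)})=\mu\tau_\alpha$. Write the coefficient of $\tau_\alpha^{-m}$ in $f_1$ as $(-1)^{m-1}(m-1)!\,c(\alpha)$. The terms in $\tau_\alpha^{-m}$ of \eqref{telescope} give
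\[
\ord_\alpha a=c(\phi(\alpha))-c(\alpha).
\]
Let $b$ be the finite sum $\sum_\alpha c(\alpha)\,\partial(x)/(x-\alpha)$. Then $\kappa=\partial(a)/a-\mu\sigma(b)+b$ has no pole at any $\alpha$. In case S it vanishes at infinity, so $\kappa=0$. In the other cases it is finite at infinity and equals $\ord_0a$ at $0$, so $\kappa\in\Z$.

It follows that $\sigma$ fixes $w-b$ in case S, fixes $w-(b+\frac{\kappa}{q-1})\log x$ in case M, and fixes $\delta(w-b)$ in case Q. As $R^\sigma=C$, in cases S and M we have $w\in k$ and $\eta(G)=0$. In case Q we have $\delta(w)\in k$, so $\eta(G)$ is a $C_0$-subspace of $C_0$.
\end{proof}

The second lemma is an analogue of Cassidy's result that an infinite closed subgroup of $C^\times$ contains $C_0^\times$ \cite[Prop.~31]{Ca72}.

\begin{lem}\label{semisimple}
Let $G\subset C^\times\GL_n(C_0)$ be a Kolchin-closed group with $\eta(G)\neq0$. Then $G$ contains every semisimple element of $\Gamma=(C^\times G)\cap\GL_n(C_0)$.
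\end{lem}

\begin{proof}
Let $H$ be the Zariski closure of $G$. We first show that $H\supset C^\times$. The group $C^\times H$ is the Zariski closure of $\Gamma$, so it is defined over the algebraically closed field $C_0$, and so are its characters. If $H\not\supset C^\times$, then $C^\times H/H\simeq\Gm$ gives a character $\chi$ that is trivial on $H$ and has $\chi(c)=c^d$ on scalars, with $d\neq0$. For $ch\in G$, where $c\in C^\times$ and $h\in\Gamma$, we get $c^d=\chi(h)^{-1}\in C_0$. Then $\eta(G)=0$, a contradiction. Thus $H\supset C^\times$, and hence $H\supset\Gamma$.

Let $P$ be a differential polynomial of order at most $m$ that vanishes on $G$. Consider the homomorphism
\[
j:C^\times\GL_n(C_0)\to\GL_n(C)\times\Ga(C)^m,\qquad j(g)=\bigl(g,(\delta^i\eta(g))_{0\leq i<m}\bigr).
\]
By \eqref{eta}, $P=Q\circ j$ for an ordinary polynomial $Q$. This $Q$ vanishes on the Zariski closure $\tilde H$ of $j(G)$, an algebraic group that projects onto $H$. If $h\in\Gamma$ is semisimple, choose $(h,v)\in\tilde H$. Its semisimple part $(h,0)=j(h)$ also lies in $\tilde H$ \cite[\S15.3]{Hum}, so $P(h)=0$. As $P$ was arbitrary, $h\in G$.
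\end{proof}

\begin{thm}[{\cite[Thm.~4.7]{AS}}]\label{proj-thm}
Let the system \eqref{sys}, with $A\in\GL_n(k_0)$, be projectively integrable but not integrable. Then the identity component of its $\sigma\delta$-Galois group $G$ is
\[
G^0\simeq W\times\Gm(C_0)^r\times\Ga(C_0)^s,\qquad r\geq0,\quad s\in\{0,1\},
\]
where $W=\Gm(C)$ or, in case Q only, $W=\{c\in C^\times\mid\delta(\delta(c)/c)=0\}$. For some $t,p\geq1$ there are exact sequences
\begin{gather*}
1\to G^0\times\Z/t\Z\to G\to\Z/p\Z\to1,\\
1\to G^0\times\Z/p\Z\to G\to\Z/t\Z\to1.
\end{gather*}
If $\gcd(n,t,p)=1$, they split as direct products, and $G\simeq G^0\times\Z/t\Z\times\Z/p\Z$. In case S one has $s=0$ and $p=1$, so that $G\simeq\Gm(C)\times\Gm(C_0)^r\times\Z/t\Z$.
\end{thm}

\begin{proof}
Let $\Ad$ be the conjugation action of $\GL_n$ on $\gl_n$. The system with matrix $\Ad(A)$ has the solution $\Ad(Z)$, so its group is $\Ad(G)\subset\GL_{n^2}(C_0)$. By Theorem~\ref{int-thm}, $\Ad(G)$ has the form \eqref{list}, say with parameters $r,s',t,p$. The group $\Gamma$ of Lemma~\ref{semisimple} is the preimage of $\Ad(G)$ in $\GL_n(C_0)$. So $\Gamma$ is algebraic, and $\Gamma/C_0^\times=\Ad(G)$.

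We describe $\Gamma$ as in \cite[Lem.~4.6]{AS}. Its commutators are scalars of determinant $1$, so they are $n$-th roots of unity. By connectedness, $\Gamma^0$ is central, and it is thus the product of a torus and a vector group. Since a subtorus of a torus is a direct factor,
\[
\Gamma^0=C_0^\times\times T\times U,\qquad T\simeq\Gm(C_0)^r,\quad U\simeq\Ga(C_0)^{s'}.
\]
Lift generators of $\Z/t\Z$ and $\Z/p\Z$ to $h_1,h_2\in\Gamma$, and multiply them by scalars so that $h_1^t=h_2^p=1$.

By Lemma~\ref{semisimple}, $G$ contains $C_0^\times$, $T$, $h_1$, and $h_2$. Hence the kernel of $G\to\Z/t\Z\times\Z/p\Z$ is the central subgroup
\[
G\cap C^\times\Gamma^0=E\times T,\qquad\text{where}\quad E=G\cap(C^\times\times U),
\]
and $\eta(E)=\eta(G)$. As $E\supset C_0^\times$, the projection of $E$ to $C^\times$ has image
\[
W=\{c\in C^\times\mid\delta(c)/c\in\eta(G)\},
\]
which has the stated form by Lemma~\ref{rank-one}. The kernel of this projection is an algebraic subgroup of $U$, so it is trivial or equal to $U$. Accordingly $E\simeq W$ or $E=W\times U$. In both cases $E\times T$ is divisible, hence connected, and so it equals $G^0$. This gives the formula for $G^0$, with $s\leq s'$.

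The kernels of $G\to\Z/p\Z$ and $G\to\Z/t\Z$ are $G^0\times\langle h_1\rangle$ and $G^0\times\langle h_2\rangle$, which gives the two sequences. Finally, the scalar $\zeta=[h_1,h_2]$ satisfies $\zeta^n=1$, $\zeta^t=[h_1^t,h_2]=1$, and $\zeta^p=[h_1,h_2^p]=1$. If $\gcd(n,t,p)=1$, then $\zeta=1$ and $G=G^0\times\langle h_1\rangle\times\langle h_2\rangle$. In case S, Theorem~\ref{int-thm} gives $s'=0$ and $p=1$.
\end{proof}

\subsection{Example}\label{example}
It can happen that $E\simeq W$ although $U\neq1$. In case Q, let $y$ be the fundamental solution of $\sigma(y)=xy$ in its Picard--Vessiot ring. Then $w=\delta(y)/y$ satisfies $\sigma(w)=w+1$, so $\delta(w)\in C$, while $w\notin k$ by Lemma~\ref{first-order}. The group of this equation therefore has image $C_0$ under $\eta$, and by Lemma~\ref{semisimple} it is $W=\{c\in C^\times\mid\delta(c)/c\in C_0\}$. Now take
\[
A=\begin{pmatrix}x&x\\0&x\end{pmatrix},\qquad Z=\begin{pmatrix}y&\delta(y)\\0&y\end{pmatrix},\qquad G=\left\{\begin{pmatrix}c&\delta(c)\\0&c\end{pmatrix}\ \middle|\ c\in W\right\}.
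\]
This system is projectively integrable and not integrable, yet $G\cap C^\times=C_0^\times$. It contradicts Proposition~4.3(4), Corollary~4.4, and Lemma~4.5 of the arXiv version of \cite{AS}, on which the proof of Theorem~4.7 there relies. As we have seen, the statement of that theorem is unaffected.

\section{Hypertranscendence}\label{hyper-sec}

For completeness we deduce the criterion of \cite[\S5]{AS}. As there, we combine Theorem~\ref{int-thm} with the following theorem of Cassidy \cite[Thms.~19 and 20]{Ca89}. Let $S$ be a connected semisimple group over $C_0$, with almost simple factors $S_i$. Then every Kolchin-closed, connected, Zariski-dense subgroup of $S(C)$ is conjugate in $S(C)$ to
\begin{equation}\label{cassidy}
\prod_{i\in J}S_i(C_0)\prod_{i\notin J}S_i(C)
\end{equation}
for some set $J$ of indices.

Let $A\in\GL_n(k_0)$, and let $H$ and $H_k$ be the $\sigma$-Galois groups of \eqref{sys} over $k_0$ and $k$, in the sense of \cite{PS97}.\footnote{In case M, $\sigma$ is not surjective on $C_0(x)$, so one must adjoin roots of $x$ to define $H$. Adjoining only the $x^{1/q^j}$ gives a group that contains $H$ with finite index, and the theorem below follows for that group too.} The $\sigma\delta$-Galois group $G$ is Zariski-dense in $H_k$ \cite[Prop.~6.21]{HS08}. Extending the constants from $C_0$ to $C$ turns $H$ into $H(C)$ \cite[Prop.~2.4 and Cor.~2.5]{CHS}, so $H_k=H(C)$ in cases S and Q. In case M, the $\sigma$-Galois group of $\diag(A,q)$ over $C(\{x^\alpha\})$ is a subgroup of $H(C)\times C^\times$ that projects onto both factors, and $H_k$ is the kernel of the second projection. So in all cases $H_k$ is normal in $H(C)$, with connected abelian quotient.

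\begin{thm}[{\cite[Thm.~5.2]{AS}}]
If $H^0$ is reductive with derived group $S$, then $S(C)\subset G\subset H(C)$.
\end{thm}

\begin{proof}
By the preceding remarks, the Zariski closure of $G$ contains $S(C)$ and meets every component of $H$. Since $S=[S,S]$, the commutators of $G\cap H^0(C)$ generate a Zariski-dense subgroup of $S$. So the normal subgroup $G_1=(G\cap S(C))^0$ of $G$ is Zariski-dense in $S$, and $\gamma G_1\gamma^{-1}$ equals \eqref{cassidy} for some $\gamma\in S(C)$.

The group $H$ permutes the $S_i$ through $H/H^0$. The set $J=\{i\mid S_i(C)\not\subset G_1\}$ is stable under $G$, and therefore under $H$. Let $\rho$ be the adjoint representation of $H$ on $\mathfrak s=\bigoplus_{i\in J}\mathrm{Lie}(S_i)$. It is defined over $C_0$. By the Tannakian equivalence \cite[\S1.4]{PS97} it comes from a system over $k_0$, whose $\sigma\delta$-Galois group over $k$ is $\rho(G)$.

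Each $g\in\rho(\gamma G\gamma^{-1})$ normalizes $\rho(\gamma G_1\gamma^{-1})=\rho(S(C_0))$. For nilpotent $X\in\mathfrak s(C_0)$, the matrix $\exp(\ad gX)=g\exp(\ad X)g^{-1}$ thus has entries in $C_0$, and so $gX\in\mathfrak s(C_0)$. Such $X$ span $\mathfrak s$, so $g$ has entries in $C_0$. The system is therefore integrable, and $\rho(G)$ is abelian by Theorem~\ref{int-thm}. Since $\rho(G)$ contains a conjugate of $\rho(S(C_0))$, the set $J$ is empty.
\end{proof}

\end{document}
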